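\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{informal}{Main Theorem (Informal)}
\newtheorem*{Comp}{Comparability}
\newtheorem*{Doub}{Doubling}
\newtheorem*{Mini}{Minimality}
\newtheorem*{Inv}{Invariance}

\newcommand{\slice}{[X]_{\boxminus}}
\newcommand{\xkl}{[X]_{E(\boxminus)}}

\title{A Short Proof of the Classification of\\
Second-Order Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebels-Duggan, strengthening a theorem of Fine, showed that a purely logical
equivalence relation on concepts is trivial, separative, or complementative on
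each bicardinal slice. We give a short proof of his theorem in its full
generality, covering non-standard models and Dedekind finite concepts. The
proof singles out one kind of pair of concepts, called a \emph{step}, and makes
three observations: a relation that violates the classification relates some
step; a relation that relates some step relates every step; and the steps
connect the slice.
\end{abstract}

\section{Introduction}\label{sec:intro}

The neo-logicist hopes to found parts of mathematics on \emph{abstraction
principles}, which assign objects to concepts according to the pattern
\[ (\forall X,Y)(\partial X=\partial Y\leftrightarrow E(X,Y)). \]
Such a principle has a claim to be logical only if the equivalence relation $E$
has one. So anyone who wants to survey the candidates needs to know which
equivalence relations can be defined in pure second-order logic.

Fine~\cite[Theorem~4, p.~142]{Fine} gave a classification for infinite concepts
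in standard models. Ebels-Duggan~\cite[Theorem~7]{ED} recast it, and extended it
to all concepts in all models, standard or not, whose cardinalities are well
behaved.\footnote{Numbered references to~\cite{ED} are to the arXiv version.
Our description of Fine's theorem follows the one given there.} He then applied
it to the bad company problem and to the relative categoricity questions
of~\cite{WED}. We call his result the Main Theorem. The only earlier proof of it
known to us is the original, which is long. This paper supplies a short one,
which assumes no result of~\cite{Fine} or~\cite{ED}.

Section~\ref{sec:why} compares the two arguments and records our debts.
Sections~\ref{sec:logic} and~\ref{sec:slices} fix the logic and the notation.
Section~\ref{sec:main} states the theorem formally and proves it. Two routine
facts about finiteness, and a supplement on the exclusiveness of the three
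profiles, are left to appendices.

\section{Why prove it again?}\label{sec:why}

Two concepts are \emph{bicardinally equivalent} when they have the same size and
so do their complements. Roughly, what is to be proved is this.

\begin{informal}
On a class of bicardinally equivalent concepts, a purely logical equivalence
relation either relates everything to everything, or relates only concepts that
are nearly the same or nearly complementary. For finite concepts, ``nearly'' can
be replaced by ``exactly''.
\end{informal}

The proof in~\cite[\S5]{ED} carries a given concept onto an arbitrary target, a
portion at a time, without leaving its equivalence class. It divides the target
into five parts and uses four transport lemmata. Since the moves are counted in
the metatheory, it also needs an arithmetic of sizes up to finite multiples,
with fifteen laws. This yields an intermediate classification, and a further
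argument is needed for concepts which the model regards as finite but the
metatheory does not.

We avoid this work by never aiming at an arbitrary target. From the given pair
of equivalent concepts we obtain, by one exchange, an equivalent pair of one
fixed shape, and then we forget the given pair. What remains is to see that
pairs of that shape connect the whole class. For infinite concepts two of them
always suffice. For finite concepts there is an induction, which takes place
inside the model and so is indifferent to whether the model is standard.

Several ingredients are borrowed. The device of fixing one of two equivalent
concepts while moving the other, and the reduction by complements, are used
in~\cite[Proposition~11 and Corollary~30]{ED}. Both Fine and Ebels-Duggan reason
with Venn diagrams. Testing an invariant equivalence relation against a
connected orbit of pairs is the idea of Higman's criterion for primitivity of
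permutation groups~\cite{Higman}. Over a genuinely finite domain our steps are
the edges of the Johnson graph, and our argument is a form of the familiar
transposition proof that $S_k\times S_{n-k}$ is maximal in $S_n$ for $0<k<n/2$.
(See~\cite{DM} for this background, and~\cite{Ball,BCPPW} for related maximality
theorems over infinite sets.) What we add is a choice of shape which lets one
argument serve for finite and infinite concepts, using only the resources of the
model.

\section{The background logic and its cardinality assumptions}\label{sec:logic}

Let $L_0$ be the second-order language with no non-logical symbols. Fix a
structure $\mathcal M=(M,S_1[M],S_2[M],\ldots)$ for it, with
$S_n[M]\subseteq P(M^n)$, satisfying full comprehension with parameters. It need
not be standard. \emph{All concepts and functions below are those of
$\mathcal M$}; the ones we construct exist by comprehension. We write
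$A\preceq B$ when $\mathcal M$ has an injection of $A$ into $B$, and
$A\approx B$ when it has a bijection between them. A concept is \emph{infinite}
if it injects into a proper subconcept of itself, and \emph{finite} otherwise.
As usual, subconcepts of finite concepts are finite, and so is the union of two
finite concepts (see Appendix~\ref{app:finite}).

In~\cite[\S3]{ED} it is assumed that cardinalities are comparable and well
founded, and that infinite sums and products are maxima. We need only the
following consequences.

\begin{Comp}
For all $A$ and $B$, either $A\preceq B$ or $B\preceq A$.
\end{Comp}

\begin{Doub}
Every infinite $A$ is the union of two disjoint concepts, each equinumerous with
$A$.
\end{Doub}

\begin{Mini}
If a formula, possibly with parameters, holds of some finite concept, then it
holds of some finite concept $D$ while holding of no proper subconcept of $D$.
\end{Mini}

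Doubling is the instance $|A\sqcup A|=|A|$ of the assumption on
sums.\footnote{It also follows from the assumption on products, by the
Schr\"oder--Bernstein theorem.} Well-foundedness says that among the concepts
satisfying a formula, if there are any, one injects into all the others. For
Minimality, take such a least concept among the finite ones satisfying the
formula; being finite, it injects into no proper subconcept of itself.

\section{Slices, regions, and invariance}\label{sec:slices}

Fix an equivalence relation $E$ on concepts, defined by an $L_0$-formula without
parameters. By comprehension, a permutation of $M$ belonging to $\mathcal M$
induces an automorphism of $\mathcal M$. Hence:

\begin{Inv}
For every permutation $\pi$, $E(U,V)$ implies $E(\pi(U),\pi(V))$.
\end{Inv}

If $P$ and $Q$ are disjoint and $f:P\to Q$ is a bijection, then the permutation
which is $f$ on $P$, $f^{-1}$ on $Q$, and the identity elsewhere is said to
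\emph{exchange} $P$ and $Q$. The \emph{regions} of a pair $(U,V)$ are the four
cells of its Venn diagram,
\[ U-V,\qquad V-U,\qquad U\cap V,\qquad M-(U\cup V). \]
The first two make up the symmetric difference $U\triangle V$, and the last two
make up its complement.

Following~\cite{ED}, we write $U\boxminus V$ when $U\approx V$ and
$M-U\approx M-V$, and put
\[ \slice=\{U\mid U\boxminus X\},\qquad \xkl=\{U\in\slice\mid E(X,U)\}. \]
The \emph{bicardinal slice} $E(\boxminus)_X$ is the partition that $E$ induces
on $\slice$.

\section{Classifying the slices}\label{sec:main}

To state the theorem we need the following notions
from~\cite[Definitions~3 and~4]{ED}. Write $|A|\trianglelefteq|B|$ if, for some
natural number $n$ of the metatheory, $A$ injects into $n\times B$, the disjoint
union of $n$ copies of $B$. Write $|A|\vartriangleleft|B|$ if
$|A|\trianglelefteq|B|$ but not $|B|\trianglelefteq|A|$.

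\begin{defn}\label{def:profiles}
The slice $E(\boxminus)_X$ is
\begin{enumerate}
\item \emph{trivial} if $\xkl=\slice$;
\item \emph{separative} if $|Y\triangle Z|\vartriangleleft|X|$ whenever
$Y,Z\in\slice$ and $E(Y,Z)$;
\item \emph{complementative} if $|Y\triangle Z|\vartriangleleft|X|$ or
$|M-(Y\triangle Z)|\vartriangleleft|X|$ whenever $Y,Z\in\slice$ and $E(Y,Z)$.
\end{enumerate}
It is \emph{properly} separative, or \emph{properly} complementative, if it has
the property in question and none of those listed before it.
\end{defn}

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be any concept.
\begin{enumerate}
\item[(i)] $E(\boxminus)_X$ is trivial, separative, or complementative.
\item[(ii)] It is exactly one of trivial, properly separative, and properly
complementative.
\item[(iii)] If $X$ or $M-X$ is finite, then $\xkl$ is $\slice$, $\{X\}$, or
$\{X,M-X\}$.
\end{enumerate}
\end{thm}

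In~\cite{ED}, clause (iii) is stated for finite $X$ only. Clause (ii) is stated
there for $|M|>2$, with the word ``properly'' left tacit. That word is needed,
since separative slices are complementative, and it appears when the clause is
proved~\cite[Lemma~29 and Corollary~30]{ED}. Appendix~\ref{app:excl} shows what
can be said without it.

\subsection{Large concepts and their pieces}\label{ssec:pieces}

In this subsection and the next we assume that
\begin{equation}\label{e:standing}
\emptyset\neq X\preceq M-X.
\end{equation}

\begin{defn}
If $X$ is finite, call a concept $A$ \emph{large} when it is non-empty, and call
$P\subseteq A$ a \emph{piece} of $A$ when $P$ is a singleton.

If $X$ is infinite, call $A$ \emph{large} when $X\preceq A$, and call
$P\subseteq A$ a \emph{piece} of $A$ when $P\approx X$ and $A-P\approx A$.
\end{defn}

In either case any two pieces are equinumerous, and by~\eqref{e:standing} the
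members of $\slice$ and their complements are large.

\begin{prop}\label{p:pieces}
\leavevmode
\begin{enumerate}
\item[(a)] If $A\cup B$ is large, then $A$ or $B$ is large.
\item[(b)] Every large concept has a piece, and a piece of $A$ is a piece of
every $B\supseteq A$.
\item[(c)] If $A\approx B$, and $P$ and $Q$ are pieces of $A$ and $B$
respectively, then $A-P\approx B-Q$.
\end{enumerate}
\end{prop}

\begin{proof}
For finite $X$, (a) and (b) are obvious. For (c), compose a bijection $A\to B$
with a transposition, if necessary, so that it sends $P$ to $Q$.

Let $X$ be infinite. For (a), we may suppose $A\preceq B$ by Comparability. Then
$B$ is infinite, since otherwise $A\cup B$ would be finite. So
$X\preceq A\cup B\preceq B$ by Doubling. For (b), note that a bijection
$A\to A-P$ extends by the identity to a bijection $B\to B-P$, which gives the
second claim. The first follows, since a large concept includes a copy of $X$,
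and that copy has a piece by Doubling. For (c), we have
$A-P\approx A\approx B\approx B-Q$.
\end{proof}

\subsection{Three lemmata on steps}\label{ssec:steps}

\begin{defn}
A pair $(U,V)$ with $U\in\slice$ is a \emph{step} if $U-V$ is a piece of $U$ and
$V-U$ is a piece of $M-U$.
\end{defn}

Equivalently, $V$ is the image of $U$ under a permutation exchanging a piece of
$U$ with a piece of $M-U$. In particular $V\in\slice$.

\begin{lem}\label{lem:some}
Suppose that $Y,Z\in\slice$, that $E(Y,Z)$, and that $Y\triangle Z$ and its
complement are both large. Then $E$ holds of some step.
\end{lem}

\begin{proof}
By Proposition~\ref{p:pieces}(a), one of $Y-Z$ and $Z-Y$ is large; by symmetry,
let it be $Z-Y$. Likewise one of $M-(Y\cup Z)$ and $Y\cap Z$ is large; call it
$B$. Let $\pi$ exchange a piece of $Z-Y$ with a piece of $B$.

If $B=M-(Y\cup Z)$, both pieces lie outside $Y$, so $\pi(Y)=Y$. Invariance gives
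$E(Y,\pi(Z))$, and hence $E(Z,\pi(Z))$. One piece lies inside $Z$ and the other
outside, so $(Z,\pi(Z))$ is a step by Proposition~\ref{p:pieces}(b).

If $B=Y\cap Z$, both pieces lie inside $Z$, while one lies inside $Y$ and the
other outside. So $\pi(Z)=Z$, and in the same way $E$ holds of the step
$(Y,\pi(Y))$.
\end{proof}

\begin{lem}\label{lem:all}
If $E$ holds of some step, then it holds of every step.
\end{lem}

\begin{proof}
The regions of a step $(U,V)$ are a piece of $U$, a piece of $M-U$, the rest of
$U$, and the rest of $M-U$. So by Proposition~\ref{p:pieces}(c), corresponding
regions of any two steps are equinumerous. The union of the four bijections is a
permutation carrying the one step to the other, and Invariance applies.
\end{proof}

\begin{lem}\label{lem:connect}
If $E$ holds of every step, then $E(\boxminus)_X$ is trivial.
\end{lem}

\begin{proof}
Suppose first that $X$ is infinite, and let $U,V\in\slice$. Choose a piece of
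each large region of $(U,V)$, and let $W$ be the union of these (at most four)
pieces. Each of $U$ and $M-U$ consists of two regions, at least one of them
large. So each meets $W$ in one or two disjoint copies of $X$, and Doubling
gives
\[ U\cap W\approx X,\qquad W-U\approx X. \]
Removing $W$ changes the size of no region, so
\[ U-W\approx U\approx X,\qquad (M-U)-W\approx M-U. \]
Thus $(U,W)$ is a step. By symmetry so is $(V,W)$, and therefore $E(U,V)$.

Suppose now that $X$ is finite and the slice is not trivial. By Minimality,
choose $U,V\in\slice$ with $\neg E(U,V)$ and with $U-V$ minimal under inclusion
among such pairs. As $U$ and $V$ are distinct, finite, and equinumerous, neither
includes the other. Take $a\in U-V$ and $b\in V-U$, and put
$W=(U-\{a\})\cup\{b\}$. Then $(U,W)$ is a step, so $E(U,W)$. Also $W-V$ is a
proper subconcept of $U-V$, so $E(W,V)$. Hence $E(U,V)$, a contradiction.
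\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Clause (ii) follows from (i) by the definition of ``properly''. For (i) and
(iii) we may suppose that the slice is not trivial. Then $X$ is neither
$\emptyset$ nor $M$, since otherwise $\slice=\{X\}$.

Assume first that $X\preceq M-X$, so that~\eqref{e:standing} holds. By
Lemmata~\ref{lem:some}--\ref{lem:connect}, for all $Y,Z\in\slice$,
\begin{equation}\label{e:key}
E(Y,Z)\ \Rightarrow\ \text{one of $Y\triangle Z$ and $M-(Y\triangle Z)$ is not
large.}
\end{equation}
Under the hypothesis of (iii), $X$ is finite, and ``not large'' means ``empty''.
So~\eqref{e:key} gives $\{X\}\subseteq\xkl\subseteq\{X,M-X\}$, proving (iii).

For (i), it suffices by~\eqref{e:key} to show that $|D|\vartriangleleft|X|$
whenever $D$ is not large. Since $X$ is large, $D\preceq X$ by Comparability. If
$X$ injected into $n\times D$, it would be the union of $n$ concepts each
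injecting into $D$. One of these would be large, by repeated use of
Proposition~\ref{p:pieces}(a), and then $D$ would be large too. So
$|D|\vartriangleleft|X|$, and the slice is complementative.

In the remaining case $M-X\preceq X$. Apply what has just been proved to $M-X$
and the definable equivalence relation $E^c(U,V):\Leftrightarrow E(M-U,M-V)$.
Complementation carries $E^c(\boxminus)_{M-X}$ to $E(\boxminus)_X$ and leaves
symmetric differences unchanged. Moreover $|D|\vartriangleleft|M-X|$ implies
$|D|\vartriangleleft|X|$, because $M-X\preceq X$. So (i) and (iii) hold for $E$
and $X$.
\end{proof}

\section{Conclusion}

The classification comes down to one sufficient condition for triviality: $E$
relates two concepts of the slice which both agree and disagree on a large
concept. Fine's three conditions, for small, almost universal, and bifurcatory
concepts, are instances of it (after complementation in the second case). The
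finite case is the instance in which ``large'' means ``non-empty''.

The proof also shows what each assumption is for. Well-foundedness is used once,
in the finite half of Lemma~\ref{lem:connect}. Of infinite cardinal arithmetic,
only Comparability and Doubling are used. And the metatheoretic relation
$\vartriangleleft$ plays no part in establishing~\eqref{e:key}, which is
expressible in $L_0$. It enters only when that statement is translated into the
terms of Definition~\ref{def:profiles}.

\appendix

\section{Appendix: Two facts about finiteness}\label{app:finite}

For completeness we recall why, without any choice principle, the union of two
finite concepts is finite. Suppose that $g$ injects $A\cup B$ into itself,
omitting $a$. Let $N$ be the least concept containing $a$ and closed under $g$.
Then $(N,a,g)$ satisfies the second-order Peano axioms in $\mathcal M$. One of
$N\cap A$ and $N\cap B$, say the first, is unbounded in the natural order of
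$N$. Sending each of its members to the next, and fixing the rest of $A$, shows
that $A$ is infinite.

In section~\ref{sec:logic} we allowed parameters in the well-foundedness schema,
as does the proof of~\cite[Theorem~34]{ED}. In fact Minimality follows from the
schema without parameters. Given $\Phi(D,\bar p)$, call $\bar p$ \emph{bad} if
every finite concept satisfying $\Phi(\cdot,\bar p)$ has a proper subconcept
satisfying it. Let $\Psi(D)$ say that $D$ is finite and satisfies
$\Phi(D,\bar p)$ for some bad $\bar p$. This formula has no parameters. If
Minimality failed for $\Phi$, some concept would satisfy $\Psi$. A least such
concept would have a proper subconcept satisfying $\Psi$, and so would inject
into that subconcept, contrary to its finiteness.

\section{Appendix: More on exclusiveness}\label{app:excl}

When $X$ is no larger than its complement and the universe has more than two
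objects, triviality excludes the other two profiles even without the word
``properly''. For infinite $X$ this is~\cite[Proposition~28]{ED}.

\begin{prop}
If $|M|>2$, $X\preceq M-X$, and $E(\boxminus)_X$ is trivial, then
$E(\boxminus)_X$ is not complementative, and so not separative.
\end{prop}

\begin{proof}
It is enough to find $Z\in\slice$ with $|X|\trianglelefteq|X\triangle Z|$ and
$|X|\trianglelefteq|M-(X\triangle Z)|$. If $X$ is empty, take $Z=X$. If $X$ is a
singleton, any other singleton will do, since $|M|>2$.

Otherwise $X$ has disjoint equinumerous subconcepts $P$ and $P'$ which together
omit at most one of its members. For infinite $X$ this is Doubling. For finite
$X$, use Minimality to make the remainder $X-(P\cup P')$ minimal; if it had two
members, we could add one to each of $P$ and $P'$. As $X$ has at least two
members, $P$ is non-empty, and so $X$ injects into $3\times P$. Let $Z$ be the
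image of $X$ under an exchange of $P$ with a copy of $P$ in $M-X$. Then
$X\triangle Z$ includes $P$, and its complement includes $P'$.
\end{proof}

The hypothesis $X\preceq M-X$ cannot be dropped. If $M$ is infinite and $X$
omits just one object, the slice of the universal relation at $X$ is both
trivial and separative.

\end{document}
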